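\documentclass{amsart}
\usepackage{amssymb,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\MTT}{\textsf{MTT}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\W}{\s{W}}
\newcommand{\E}{\s{E}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Ty}{\s{Ty}}
\newcommand{\Tm}{\s{Tm}}
\newcommand{\Id}{\s{Id}}
\newcommand{\El}{\s{El}}
\newcommand{\Var}{\s{Var}}
\newcommand{\Ne}{\s{Ne}}
\newcommand{\Nf}{\s{Nf}}
\newcommand{\key}{\s{k}}
\newcommand{\wk}{\s{wk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\up}{{\uparrow}}
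\newcommand{\dn}{{\downarrow}}
\newcommand{\md}[1]{\langle #1\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{Multimodal Type Theory without the Word Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Type checking in multimodal type theory (\MTT) requires a solution to the word problem of the
mode theory, and a finitely presented mode theory need not have one. We remove this requirement.
We define a single type theory in which the presentation of a mode theory is part of the context,
and prove that its conversion and type checking problems are decidable
(Theorem~\ref{thm:decidable}). For every finitely presented mode theory, extensional \MTT{} is
exactly the quotient of this theory by propositional equality, so the two inhabit the same types
(Theorem~\ref{thm:quotient}). Decidability persists when types may quantify over modes,
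modalities and 2-cells, and programs may compute them. It follows from a normalization theorem
for mode theories indexed over an arbitrary category with families
(Theorem~\ref{thm:normalization}).
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A framework for modal type theory should turn a description of some modalities into a type theory
that can be implemented. For \MTT~\cite{GKNB} the description is a strict 2-category, the
\emph{mode theory}. Gratzer~\cite{G21,G26} proved that every instance of \MTT{} normalizes, and
deduced that type checking is decidable whenever equality of 1-cells and of 2-cells is.

What a user has in hand, however, is a list of generators and relations. To obtain a type checker
they must solve the word problem for this presentation and add the solution to the trusted kernel.
The work must be repeated whenever a relation changes, and it may be impossible, since every
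finitely presented monoid is a mode theory. Moreover, the mode theory is fixed before any term is
written, so no term can abstract over a modality.

We show that one type checker suffices for all finitely presented mode theories, including those
with undecidable word problem, and that modalities can be passed around as values.

\subsection{\MTT}

We fix notation. A modality $\mu:n\to m$ sends a context $\Gamma$ of mode $m$ to the
\emph{locked} context $\Gamma.\mu$ of mode $n$. A 2-cell $\alpha:\mu\Rightarrow\nu$ gives a
substitution $\key_\alpha:\Gamma.\nu\to\Gamma.\mu$, its \emph{key}. Locks and keys are strictly
2-functorial; in particular $\Gamma.\mu.\nu=\Gamma.\mu\nu$.

A type $A$ in $\Gamma.\mu$ gives a context $\Gamma.(\mu,A)$, whose new variable can be used under
a lock $\nu$ through any 2-cell $\mu\Rightarrow\nu$. It also gives dependent products over
$(\mu,A)$ and a modal type $\md{\mu,A}$. The eliminator of the modal type accepts a principal
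argument lying under a further lock, the \emph{frame}.

Our version of \MTT{} also has dependent sums, natural numbers, a hierarchy of universes, and
identity types with a framed eliminator (the crisp induction of~\cite{G26}).
\emph{Extensional} \MTT{} adds equality reflection: if $p:\Id(A,a,a')$, then $a=a'$ and
$p=\s{refl}$. It is the metalanguage of~\cite{G21}, and it accepts every derivation of \MTT.

\subsection{One type theory for every mode theory}

Judgments of our theory $\W$ have the form $\Xi\mid\Gamma\vdash t:A$, where $\Xi$ is a finite
presentation of a 2-category $M(\Xi)$. The rules are those of \MTT, except that conversion ignores
the relations of $\Xi$ and uses only the laws valid in all 2-categories. There are three axioms:
uniqueness of identity proofs, function extensionality, and
\[
  \frac{\Xi\mid\Gamma\vdash A\ \s{type}\qquad
        \Xi.S\mid\Gamma\vdash t:A\qquad s\sim s'}
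       {\Xi\mid\Gamma\vdash\s{same}(s,s',A,t):\Id(A,t[s],t[s'])}.
\]
Here $S$ declares some further cells, $s$ and $s'$ instantiate them, and $s\sim s'$ says that the
instances agree modulo the relations. The user supplies the equational derivation of $s\sim s'$,
as with any proof of a propositional equation. Conversion never inspects it.

\begin{maintheorem}
Conversion and type checking in $\W$ are decidable. For every finite presentation $\Xi$, the
canonical translation $\pi$ from $\W$ over $\Xi$ to extensional \MTT{} over $M(\Xi)$ is surjective
on contexts, on the types of each context, and on the terms of each type. It identifies two terms
exactly when they are propositionally equal. In particular, $A$ is inhabited if and only if
$\pi A$ is.
\end{maintheorem}

The theorem extends to finitely many postulated constants and equations
(Corollary~\ref{cor:postulates}). Propositional equality cannot be replaced by conversion in its
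statement, since that would solve the word problem of $M(\Xi)$.

We also treat an extension $\W^\forall$ with products over each $S$ and a type $\md{S}$ of
instances of $S$. It is still decidable. In $\W^\forall$ a lemma can be proved once for all
adjunctions or all comonads, and a modality can be the result of a recursive function.

Two limitations should be stated. The three axioms have no computation rules and are incompatible
with univalence. They are needed for our comparison with \MTT{} but not for normalization. Also, we
compare $\W^\forall$ with its own extensional version, and do not claim that it is conservative
over $\W$.

The closest earlier results are Gratzer's normalization theorem and Hofmann's conservativity
theorem for extensional Martin-L\"of type theory~\cite{H95}, and our proofs build on both. Our
gluing argument follows Gratzer's, which extends work of Coquand~\cite{Coquand} and
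Sterling~\cite{Sterling}; see also~\cite{BKS}. The changes accommodate formers, such as $\s{same}$,
that bind cells of the mode theory. The quotient by canonical isomorphisms is Hofmann's idea,
revisited by Kapulkin and Li~\cite{KL} and Bocquet~\cite{Bocquet}. Heterogeneous equality and
paired contexts come from Oury~\cite{Oury} and Winterhalter, Sozeau and Tabareau~\cite{WST}. These
conservativity results have no modalities, and they concern equations between terms. We must also
eliminate equations between locks and between keys, which are part of the structure of contexts.

On the side of implementation, \textsf{mitten}~\cite{SGB} handles preordered mode theories
equipped with a decision procedure. Polymorphism over modes and modalities was pursued by Nuyts
and Devriese in Menkar~\cite{ND}. We know of no earlier normalization proof for it.

\subsection{Proof outline}

Section~\ref{sec:cosmoi} defines type theory over an \emph{indexed} mode theory, one which varies
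with a context $\Xi$. Sections~\ref{sec:renamings}--\ref{sec:function} prove normalization at this
level of generality. Section~\ref{sec:presentations} obtains $\W$ by assigning a free 2-category to
each presentation, and deduces decidability.

Section~\ref{sec:quotient} constructs the quotient. The difficulty is to show that propositionally
equal substitutions remain equal under a lock. Identity elimination in $\Gamma$ can only produce a
proof of $\md{\mu,\Id(\dots)}$ in $\Gamma$, whereas we need a proof in $\Gamma.\mu$. We therefore
compare substitutions on variables under all locks at once, and extend the comparison to terms by
induction on normal forms.

We work in set theory with enough Grothendieck universes.

\section{Indexed mode theories and cosmoi}\label{sec:cosmoi}

\begin{definition}
An \emph{indexed mode theory} consists of a small category with families $\BB$, a functor $\MM$
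from $\BB^{\mathrm{op}}$ to small strict 2-categories, and a binary relation $\sim$ on the terms of
each type of $\BB$, stable under substitution.
\end{definition}

We call the contexts $\Xi$, substitutions $\sigma$ and terms $s$ of $\BB$ \emph{static}, and its
types $S$ \emph{sorts}. An indexed mode theory is fixed until Section~\ref{sec:presentations}.

\begin{definition}
A \emph{site} $\CC$ consists of strict 2-functors
$\CC_\Xi:\MM(\Xi)^{\mathrm{coop}}\to\mathbf{Cat}$, written with locks and keys, and functors
$-[\sigma]:\CC_\Xi(m)\to\CC_{\Xi'}(m[\sigma])$ for $\sigma:\Xi'\to\Xi$. The latter are strictly
functorial in $\sigma$ and strictly preserve locks and keys.
\end{definition}

We also write $\CC$ for the total category. Its objects are the $\Gamma\in\CC_\Xi(m)$ for all $\Xi$
and $m$. A morphism $\Delta\to\Gamma$ is a static substitution $\sigma$ together with a map
$\Delta\to\Gamma[\sigma]$.

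We use the internal language of presheaves on $\CC$. There is a presheaf of sorts, with the family
$[S]$ of their static terms, and a presheaf $\s{Mod}$ of modalities into the current mode. For a
presheaf $X$, let $\Box_\mu X$ be the family over $\mu:\s{Mod}$ given by
\[
  (\Box_\mu X)(\Gamma)=X(\Gamma.\mu).
\]
This is restriction along a functor, so it also acts on families over $X$ and on globally defined
maps. We leave the action on maps implicit. We have $\Box_1X=X$ and
$\Box_\nu\Box_\mu X=\Box_{\nu\mu}X$.

Suppose given presheaves $\Ty_i$ for $i\in\mathbb N$, with a family $\Tm$ over each. A
\emph{binder} $b$ is a pair $(\mu,A)$ with $A:\Box_\mu\Ty_i$, and its \emph{extent} is
$[b]=\Box_\mu\Tm(A)$. In the theory \emph{with quantifiers}, each sort $S$ is also a binder, of
level $0$ and with extent $[S]$. All results hold both with and without quantifiers unless we say
otherwise.

The next definition adapts the cosmoi of~\cite{G21}. Levels are suppressed: a compound type has the
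maximum level of its constituents, and motives may have any level.

\begin{definition}\label{def:cosmos}
A \emph{cosmos} on $\CC$ consists of $\Ty_i$, $\Tm$ and the following operations, called
\emph{formers}.
\begin{enumerate}
\item For $B:[b]\to\Ty$, a type $\Pi(b,B)$ and an isomorphism
  $\Tm(\Pi(b,B))\cong\prod_{x:[b]}\Tm(Bx)$, given by $\s{app}$ and $\s{lam}$.
\item For $B:\Tm(A)\to\Ty$, a type $\Sigma(A,B)$ and an isomorphism
  $\Tm(\Sigma(A,B))\cong\sum_{x:\Tm(A)}\Tm(Bx)$, given by $\s{fst}$, $\s{snd}$ and $\s{pair}$.
\item Types $\s U_i:\Ty_{i+1}$ and isomorphisms $\El:\Tm(\s U_i)\cong\Ty_i$ with inverse
  $\s{code}$.
\item Types $\md b$ with $\s{box}:[b]\to\Tm\md b$. Given a frame $\nu$, a binder $b$ under
  $\Box_\nu$, a motive $C:\Box_\nu\Tm\md b\to\Ty$ and
  $h:\prod_{x:\Box_\nu[b]}\Tm(C(\s{box}\,x))$, there is
  $\s{let}(\nu,b,C,h):\prod_y\Tm(Cy)$ sending $\s{box}\,x$ to $hx$.
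  If $b$ is a sort, the eliminator has no frame.
\item Types $\Id(A,a,a')$ with $\s{refl}:\Tm(\Id(A,a,a))$. Given a frame $\nu$, data $A,a$ under
  $\Box_\nu$, a motive $C$ depending on $a':\Box_\nu\Tm(A)$ and $p:\Box_\nu\Tm(\Id(A,a,a'))$, and
  $h:\Tm(C(a,\s{refl}))$, there is $\s J(\nu,A,a,C,h):\prod_{a',p}\Tm(C(a',p))$ sending
  $(a,\s{refl})$ to $h$.
\item A type $\s{Nat}$ with $\s{zero}$, $\s{suc}$, and the usual unframed dependent eliminator
  with its two equations.
\item Three \emph{axioms}, subject to no equations. The axiom $\s{uip}$ gives an identity proof
  between any two parallel identity proofs. The axiom $\s{funext}$ gives an identity proof between
  $f,g:\Tm(\Pi(b,B))$ from identity proofs between their values at all $x:[b]$. The axiom
  $\s{same}$ gives an element of $\Tm(\Id(A,ts,ts'))$ for $t:[S]\to\Tm(A)$ and $s\sim s'$.
\end{enumerate}
\end{definition}

\begin{definition}
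A \emph{model} is a site with a cosmos, a terminal object $\cdot$ in each $\CC_\Xi(m)$, and, for
each binder $b=(\mu,A)$ at $\Gamma$, an object $\Gamma.b$ of the same category representing
$\sum_{\gamma:\mathbf y\Gamma}[b[\gamma]]$. We write $\wk$ and $\s v$ for the components of the
universal element. All these choices are stable under static substitution.
\end{definition}

For a sort $S$, the corresponding presheaf is always represented by the weakening of $\Gamma$ to
$\Xi.S$, which we write $\Gamma.S$. In a model, a function on $[b]$ at $\Gamma$ is therefore an
element at $\Gamma.b$. Apart from modalities and static data, the arguments of a former at $\Gamma$
are then types or terms of two kinds:
\begin{itemize}
\item \emph{locked arguments}, lying in $\Gamma.\kappa$ for a possibly empty composite $\kappa$ of
  modality arguments;
\item \emph{bound arguments}, lying in $\Gamma.b_1\dots b_k$ for binders built from earlier
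  arguments.
\end{itemize}
Thus models are the algebras of a generalized algebraic theory. The \emph{syntax} is the initial
model, so types and terms are always taken up to conversion. If axioms and quantifiers are omitted,
a model is just a strictly indexed family of models of \MTT{} in the sense of~\cite{GKNB}, with the
connectives above.

\begin{lemma}\label{lem:telescope}
Each context of the syntax has a unique expression as a \emph{telescope}
\[
  \cdot.\lambda_0.(\mu_1,A_1).\lambda_1\dots(\mu_k,A_k).\lambda_k.
\]
\end{lemma}
\begin{proof}
Formal telescopes are the contexts of a model. Its substitutions, types and terms are those of the
denoted contexts, a lock is composed with $\lambda_k$, and static substitution acts componentwise.
Denotation is a morphism to the syntax, so it has a section by initiality. By induction on length,
the section sends the denotation of a telescope to that telescope.
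\end{proof}

\section{The category of renamings}\label{sec:renamings}

From now on $\CC$ is the syntax.

\subsection{Expressions and normal forms}

A \emph{variable} of the telescope above is a symbol $x_i^\alpha$ with
$\alpha:\mu_i\Rightarrow\lambda_i\cdots\lambda_k$. It denotes a term $|x_i^\alpha|$. For $i=k$ this
is $\s v[\key_\alpha]$. For $i<k$ it is obtained from the same variable of the telescope without
its $k$th binder, by substituting $\wk.\lambda_k$.

A 2-cell $\theta:\rho\Rightarrow\rho'$ sends a variable $v$ of $\Gamma.\rho$ to a variable
$\theta v$ of $\Gamma.\rho'$, by whiskering and composition. Functoriality and naturality of keys
give
\begin{equation}\label{eq:var}
\begin{gathered}
  |v|[\key_\theta]=|\theta v|,\qquad
  |x_k^\alpha|[(\gamma,a).\rho]=a[\key_\alpha],\\
  |x_i^\alpha|[(\gamma,a).\rho]=|x_i^\alpha|[\gamma.\rho]\quad(i<k).
\end{gathered}
\end{equation}

An \emph{expression} is a finite tree built from variables and formers, in which every former
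carries all of its arguments, including its type parameters. We also allow the annotation
$\s{up}(A,t)$, which denotes $t$ provided that $t$ has type $A$. An expression is \emph{well
formed} in $\Gamma$ if at each node the subexpressions are well formed and denote arguments of the
required types. By recursion, it then has a unique denotation $|t|$.

We single out three classes of well-formed expressions.
\begin{itemize}
\item A \emph{normal type} is one of $\Pi,\Sigma,\s U_i,\md-,\Id,\s{Nat}$ with normal arguments,
  or $\El(e)$ with $e$ neutral.
\item A \emph{normal term} is one of
  $\s{lam},\s{pair},\s{code},\s{box},\s{refl},\s{zero},\s{suc}$ with normal arguments, or
  $\s{up}(\tau,e)$ with $e$ neutral and $\tau$ a normal type headed by $\md-$, $\Id$, $\s{Nat}$ or
  $\El$.
\item A \emph{neutral} is a variable, an axiom with normal arguments, or an elimination form whose
  principal argument is neutral and whose other arguments are normal.
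\end{itemize}
Modalities and static data always count as normal.

\subsection{Renamings}

A renaming must act on variables under any further lock. We take this as the definition, which
avoids presenting renamings by generators and relations.

\begin{definition}
A \emph{renaming} $r:\Delta\to\Gamma$ over $\Xi$ is a substitution $|r|$ together with functions
$r_{\sigma,\rho}$ from the variables of $\Gamma[\sigma].\rho$ to those of $\Delta[\sigma].\rho$,
for all static substitutions $\sigma$ into $\Xi$ and all modalities $\rho$. These functions commute
with static substitution and with the action of 2-cells, and
$|r_{\sigma,\rho}v|=|v|\bigl[|r|[\sigma].\rho\bigr]$.
\end{definition}

\begin{lemma}\label{lem:renamings}
Contexts and renamings form a site $\RR$, and $|{-}|:\RR\to\CC$ preserves locks, keys and static
substitution. A renaming $\Delta\to\Gamma.(\mu,A)$ is the same as a renaming $r:\Delta\to\Gamma$
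together with a variable of $\Delta.\mu$ of type $A[|r|.\mu]$.
\end{lemma}
\begin{proof}
Put $(r.\mu)_{\sigma,\rho}=r_{\sigma,\mu[\sigma]\rho}$ and
$r[\tau]_{\sigma,\rho}=r_{\tau\sigma,\rho}$, and let $\key_\alpha$ act on variables by the
whiskered cell $\alpha[\sigma]\rho$. This is a renaming by interchange and \eqref{eq:var}. It is
natural because renamings commute with 2-cells. The other equations of a site are the laws of
$\MM(\Xi)$.

A variable of $\Gamma.(\mu,A).\rho$ is either a variable of $\Gamma.\rho$ or is
$\alpha\,x^{1_\mu}$ for a unique $\alpha:\mu\Rightarrow\rho$, where $x$ is the new variable. The
same holds after a static substitution. So the action of a renaming on the second kind of variable
is freely determined by its value on $x^{1_\mu}$. By \eqref{eq:var}, the underlying substitution is
the pair of $|r|$ and the denotation of this value.
\end{proof}

In particular $\wk$ is a renaming, and renamings lift functorially under locks and binders. They
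therefore act on expressions by structural recursion, as do static substitutions. The action
preserves the three classes and commutes with denotation.

\subsection{The glued site}

Let $\GG$ be the collage of $|{-}|$. It contains $\CC$ and a disjoint copy of $\RR$, whose objects
we write $\Gamma^r$. The maps $\Delta\to\Gamma^r$ are the substitutions $\Delta\to\Gamma$, and
there are no maps from $\RR$ to $\CC$. This is a site whose locks preserve both parts. The
inclusion of $\CC$ has a right adjoint $|{-}|:\GG\to\CC$.

A presheaf on $\GG$ is a presheaf on each part together with natural maps
$|{-}|:X(\Gamma^r)\to X(\Gamma)$. Let $\varphi$ be the proposition that holds exactly on $\CC$.
Since $\CC$ is a sieve, restriction to it preserves dependent products. It corresponds internally
to assuming $\varphi$.

Let $\s{NfTy}$, $\Nf(A)$, $\Ne(A)$ and $\Var(A)$ consist of the corresponding expressions on $\RR$
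and of all types or terms on $\CC$. Put $\Var[(\mu,A)]=\Box_\mu\Var(A)$ and $\Var[S]=[S]$. By
Lemma~\ref{lem:renamings}, the object $(\Gamma.b)^r$ represents the extension of
$\mathbf y\Gamma^r$ by $\Var[b]$. A function on $\Var[b]$ at $\Gamma^r$ is thus an element at
$(\Gamma.b)^r$.

As in~\cite{H99,G21}, each constructor of normal and neutral forms now becomes an operation on
presheaves, whose bound arguments are functions on $\Var[b]$. Under $\varphi$ this operation is the
syntactic former, and $\s{up}$ is the identity.

\section{The normalization model}\label{sec:model}

Let $\mathcal U_i$ be the Hofmann--Streicher universes in presheaves on $\GG$. We use
\emph{realignment}~\cite[Theorem 8.4]{OP}: if $X:\mathcal U_i$ is isomorphic under $\varphi$ to a
given type, then $X$ is isomorphic to a type that equals the given one under $\varphi$, by an
isomorphism extending the given one. It applies because $\varphi$ is pointwise decidable.
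Externally, it replaces the values of a family on $\CC$ by isomorphic sets.

\subsection{The normalization cosmos}

An element $A$ of $\Ty_i^*$ consists of
\begin{itemize}
\item a normal type $\dn A:\s{NfTy}_i$, whose denotation we write $|A|$;
\item a type $\Tm^*(A):\mathcal U_i$, equal to $\Tm(|A|)$ under $\varphi$;
\item maps $\up_A:\Ne(|A|)\to\Tm^*(A)$ and $\dn_A:\Tm^*(A)\to\Nf(|A|)$, both the identity under
  $\varphi$.
\end{itemize}
Under $\varphi$ these data are determined by $\dn A$, and we realign $\Ty_i^*$ so that it equals
$\Ty_i$ there.

For a list $z$ of arguments taken in $\Ty^*$ and $\Tm^*$, define a list $\dn z$ of normal arguments
as follows. Modalities and static data are unchanged. To a locked argument apply $\dn$ under
$\Box$. Replace a bound argument $f$ by $\lambda\vec v.\,\dn f(\up\vec v)$, where $\up$ is the
identity on static terms.

\begin{lemma}\label{lem:cosmos}
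There is a cosmos on $\GG$ with carriers $\Ty^*,\Tm^*$ that restricts to the syntactic cosmos on
$\CC$. Its formers $F^*$ satisfy:
\begin{enumerate}
\item $\dn F^*(z)=F(\dn z)$ for introduction forms and for type formers other than $\El$;
\item $F^*(z,\up e)=\up F(\dn z,e)$ for elimination forms, and $F^*(z)=\up F(\dn z)$ for axioms;
\item $\dn\El^*(\up e)=\El(e)$;
\item $\dn_A\up_Ae=\s{up}(\dn A,e)$ if $A$ is formed by $\md-^*$, $\Id^*$ or $\s{Nat}^*$, or is
  $\El^*(\up e')$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each type former, (1) defines the normal type. We give the other components, realigning
$\Tm^*$ along the isomorphism of the syntactic cosmos where there is one.

\emph{Products and sums.} For $\Pi^*(b,B)$ take $\prod_{x:[b]}\Tm^*(Bx)$, and put
\begin{align*}
  \up e&=\lambda x.\,\up_{Bx}\,\s{app}(\dn b,\dn B,e,\dn x),\\
  \dn f&=\s{lam}\bigl(\dn b,\dn B,\lambda v.\,\dn_{B(\up v)}f(\up v)\bigr).
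\end{align*}
For $\Sigma^*(A,B)$ take $\sum_{x:\Tm^*(A)}\Tm^*(Bx)$. With $a=\up_A\s{fst}(\dn A,\dn B,e)$, put
\[
  \up e=\bigl(a,\up_{Ba}\,\s{snd}(\dn A,\dn B,e)\bigr),\qquad
  \dn(x,y)=\s{pair}(\dn A,\dn B,\dn x,\dn y).
\]
Under $\varphi$ these maps are identities by the syntactic $\eta$-laws.

\emph{Universes.} For $\s U_i^*$ take $\Ty_i^*$. A type $A$ is reified as $\s{code}(\dn A)$. A
neutral $e$ is reflected to the type with components $\El(e)$, $\Ne(\El|e|)$, $\id$ and
$\s{up}(\El(e),-)$.

\emph{Inductive types.} On $\CC$ the three remaining families are the syntactic ones. At an object
of $\RR$ they are freely generated by an element $\up e$ for each neutral $e$ of the type, together
with:
\begin{itemize}
\item for $\md b^*$, an element $\s{box}^*x$ for each $x\in[b]$;
\item for $\Id^*(A,a,a')$, an element $\s{refl}^*$ if $a=a'$ in $\Tm^*(A)$;
\item for $\s{Nat}^*$, an element $\s{zero}^*$ and an operation $\s{suc}^*$.
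\end{itemize}
Renamings and $|{-}|$ act by recursion on these generators. Equations (1) and (4) define $\dn$.

We define the eliminators at an object $\Gamma^r$. With frame $\nu$, the principal argument is an
element at $(\Gamma.\nu)^r$, which is again in $\RR$, so we may recurse on it. On a constructor use
the computation rule, and on $\up e$ use (2). In the case of $\s{refl}^*$, the equation $a=a'$
ensures that the result has the right type. Each clause is natural in $\RR$. Each also commutes
with $|{-}|$: the first by the syntactic computation rule, and the second because $\up$ and $\dn$
are identities under $\varphi$. Hence the clauses extend the syntactic eliminator to $\GG$.

\emph{Axioms.} These are defined by (2), and there are no equations to check.
\end{proof}

\subsection{From the cosmos to a model}

A \emph{presheaf over $(\Xi,m)$} is a presheaf on the category of pairs $(\sigma,G)$ with
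$\sigma:\Xi'\to\Xi$ and $G\in\GG_{\Xi'}(m[\sigma])$. Static substitution acts strictly on these by
precomposition. For a modality $\lambda$ into $m$, let $\lambda^*$ be restriction along
$G\mapsto G.\lambda[\sigma]$. Its left adjoint is computed separately for each $\sigma$:
\[
  (\lambda_!X)(\sigma,G)=\int^{G'}\GG_{\Xi'}(G,G'.\lambda[\sigma])\times X(\sigma,G').
\]
This formula commutes strictly with static substitution.

\begin{lemma}\label{lem:model}
There is a model $\DD$, with a morphism $\DD\to\CC$, in which each context has an underlying
presheaf $Y$ over some $(\Xi,m)$. Its types and terms are the maps $Y\to\Ty^*$ and $Y\to\Tm^*$, and
its formers are induced by those of Lemma~\ref{lem:cosmos}.
\end{lemma}
\begin{proof}
A context is a tuple $(X,\lambda,\Gamma,\omega)$. Its underlying presheaf is $Y=\lambda_!X$, and
$\omega$ is an isomorphism between $\mathbf y\Gamma$ and the restriction of $Y$ to $\CC$.
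Substitutions are maps of underlying presheaves. By $\omega$ and the Yoneda lemma, every
substitution, type or term restricts to a syntactic one. This defines $\DD\to\CC$.

The lock of this context by $\mu$ is $(X,\lambda\mu,\Gamma.\mu,\omega')$, with $\omega'$ as
follows. There are universal maps $\eta_\mu:Y\to\mu^*(Y.\mu)$ satisfying
\[
  \eta_1=\id,\qquad\eta_{\mu\nu}=\mu^*\eta_\nu\circ\eta_\mu.
\]
They remain universal on $\CC$, because restriction to $\CC$ is left adjoint to precomposition with
$|{-}|$, which commutes with $\mu^*$. The map $\mathbf y\Gamma\to\mu^*\mathbf y(\Gamma.\mu)$ is
also universal, so there is a unique $\omega'$ compatible with $\omega$. Define the locks of
substitutions, and the keys, by
\begin{equation}\label{eq:eta}
  (f.\mu)(\eta_\mu y)=\eta_\mu(fy),\qquad
  \key_\alpha(\eta_\nu y)=(\eta_\mu y)[\key_\alpha].
\end{equation}
Uniqueness in the universal property gives the strict equations of a site, and shows that
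$\DD\to\CC$ preserves locks and keys.

For the empty context take $X$ terminal and $\lambda=1$. For the extension by $(\mu,A)$ take
$\lambda=1$ and let $X$ consist of the pairs $(y,a)$ with $y\in Y$ and $a\in\Tm^*(A(\eta_\mu y))$.
This has the required universal property by that of $\eta_\mu$. Its restriction to $\CC$ is
represented by the syntactic extension, which supplies $\omega$. All these constructions commute
strictly with static substitution.

Finally, a locked argument in context $Y$ transposes to a map from $Y$ to $\Box_\kappa\Ty^*$ or
$\Box_\kappa\Tm^*$. A bound argument transposes to a map from $Y$ to a presheaf of functions on
extents. We define each former by composing these maps with $F^*$. The equations hold because they
hold in the cosmos. The projection preserves $F$ because $F^*$ restricts to it.
\end{proof}

By initiality, $\DD\to\CC$ has a section $\sem-$.

\section{The normalization function}\label{sec:function}

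Define elements $\varepsilon_\Gamma\in\sem\Gamma(\id,\Gamma^r)$ by
\[
  \varepsilon_\cdot=\star,\qquad
  \varepsilon_{\Gamma.\mu}=\eta_\mu\varepsilon_\Gamma,\qquad
  \varepsilon_{\Gamma.(\mu,A)}=(\varepsilon_\Gamma[\wk],\up x^{1_\mu}).
\]
These clauses are consistent by Lemma~\ref{lem:telescope} and the equations for $\eta$. By
induction, $|\varepsilon_\Gamma|$ is the identity substitution and $\varepsilon$ commutes with
static substitution. For a type or term $t$ in $\Gamma$, put
\[
  t^*=\sem t(\varepsilon_\Gamma),\qquad\s{nf}(t)=\dn t^*.
\]

\begin{theorem}\label{thm:normalization}
Over every indexed mode theory and in every context, denotation is a bijection from normal types to
types, and from normal terms of type $A$ to terms of type $A$. Its inverse is $\s{nf}$.
\end{theorem}
\begin{proof}
We have $|\s{nf}(t)|=t$ because $\sem-$ is a section, $|\varepsilon_\Gamma|=\id$, and $\dn$ is the
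identity under $\varphi$. For the converse we prove by simultaneous induction that
\[
  \s{nf}(|u|)=u\ \text{ for normal $u$},\qquad |e|^*=\up e\ \text{ for neutral $e$}.
\]

Consider first a variable. Call a renaming $r:\Delta\to\Gamma$ \emph{good} if
$\sem{|r|}(\varepsilon_\Delta)=\varepsilon_\Gamma[r]$. Weakenings are good by definition. By
\eqref{eq:eta}, keys are good, and so are locks of good renamings. Good renamings compose. Every
variable $x_i^\alpha$ is the image of $x_i^{1_{\mu_i}}$, in a context ending in
$(\mu_i,A_i).\mu_i$, under a composite $r$ of $\key_\alpha$ and locked weakenings. Hence
\[
  |x_i^\alpha|^*=\s v^*[r]=(\up x_i^{1_{\mu_i}})[r]=\up x_i^\alpha.
\]

Now let $F(z)$ be an instance of a former. By the construction of $\DD$, we have
$F(z)^*=F^*(\hat z)$, where $\hat z$ consists of the transposed arguments evaluated at
$\varepsilon_\Gamma$. For a locked argument $t$, the entry of $\hat z$ is $t^*$, since
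$\varepsilon_{\Gamma.\kappa}=\eta_\kappa\varepsilon_\Gamma$. For a bound argument $t$, it is a
function whose value on the reflected generic variables is $t^*$. This follows from the third
clause for $\varepsilon$, or from stability of $\varepsilon$ if the binder is a sort. Thus
$\dn\hat z$ is the list of normal forms of $z$. Each remaining case now follows from the induction
hypotheses and the corresponding equation of Lemma~\ref{lem:cosmos}.
\end{proof}

The same proof applies if the axioms are omitted. For trivial $\BB$ it then gives Gratzer's
theorem, for our choice of connectives.

Call an indexed mode theory \emph{effective} if its data have finite representations on which well
formedness and equality are decidable and all operations are computable, and if instances of $\sim$
have checkable certificates. Expressions given to the type checker include these certificates, and
equality of expressions ignores them.

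\begin{corollary}\label{cor:effective}
Over an effective indexed mode theory, conversion and type checking of expressions are decidable.
\end{corollary}
\begin{proof}
The derivations of the theory can be enumerated. Given $t$, search for a normal expression $u$ with
derivations that $u$ is well formed and $|u|=t$. By Theorem~\ref{thm:normalization} the search
terminates with $\s{nf}(t)$. Normal expressions are finite trees labelled by data with decidable
equality, so conversion is decidable.

To check an expression, check the arguments of its head in order, each in the context prescribed by
the former. Then compare their types with the required ones by conversion. For a variable, check
the boundary of its 2-cell.
\end{proof}

\section{Presentations as contexts}\label{sec:presentations}

A \emph{presentation} $\Xi$ is a finite list of declarations, each referring only to earlier ones.
We define it together with a free 2-category $P(\Xi)$. A declaration is one of the following:
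\begin{enumerate}
\item a generating mode, modality or 2-cell, with its boundary;
\item a relation $\mu\doteq\nu$ between parallel 1-cells, which contributes two generating 2-cells
  $\iota:\mu\Rightarrow\nu$ and $\bar\iota:\nu\Rightarrow\mu$;
\item a relation $\alpha\doteq\alpha'$ between parallel 2-cells, which contributes no generator.
\end{enumerate}
Generators are named by their positions. Let $\pi:P(\Xi)\to M(\Xi)$ be the quotient which imposes
the relations and sends each $\iota$ and $\bar\iota$ to an identity. Call a 2-cell of $P(\Xi)$
\emph{trivial} if its image is an identity.

\begin{lemma}\label{lem:full}
The 2-functor $\pi$ is bijective on modes and surjective on modalities. Every 2-cell
$\pi\mu\Rightarrow\pi\nu$ is the image of a 2-cell $\mu\Rightarrow\nu$. Every finitely presented
2-category has the form $M(\Xi)$.
\end{lemma}
\begin{proof}
The first claim is clear. If $\pi\mu=\pi\nu$, then $\mu$ and $\nu$ are connected by a chain of
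applications of relations. The corresponding whiskered cells $\iota,\bar\iota$ compose to a trivial
cell $\mu\Rightarrow\nu$. An arbitrary 2-cell of $M(\Xi)$ is a composite of whiskered generators.
Lift each of them, and insert trivial cells between them and at the ends.

Given a finite presentation in the usual sense, declare its generators and its relations between
1-cells. By what we have just proved, each relation between 2-cells can then be lifted to a
parallel pair.
\end{proof}

Presentations form a category with families $\BB$. A substitution $\Xi'\to\Xi$ is a 2-functor
$P(\Xi)\to P(\Xi')$ that descends to $M(\Xi)\to M(\Xi')$. A sort $S$ over $\Xi$ is a list of
further declarations, and substitution acts on their boundaries and relations. A term of $S$ assigns
cells of $P(\Xi)$ to the new generators so that the new relations hold in $M(\Xi)$. Put $s\sim s'$
if the two assignments have the same image in $M(\Xi)$.

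\begin{definition}
The theory $\W$ is the syntax over $(\BB,P,\sim)$. The theory $\E$ is the syntax over
$(\BB,M,\sim)$ with equality reflection added. With quantifiers, we write $\W^\forall$ and
$\E^\forall$.
\end{definition}

\begin{theorem}\label{thm:decidable}
Conversion and type checking are decidable in $\W$ and in $\W^\forall$.
\end{theorem}
\begin{proof}
We check that $(\BB,P,\sim)$ is effective. Modalities of $P(\Xi)$ are paths. Its 2-cells are
composable lists of whiskered generators, modulo exchange of adjacent independent
entries~\cite{DV,Polygraphs}. Exchange preserves length, and there are only finitely many lists of
a given length and source. So equality of 2-cells is decidable, uniformly in $\Xi$. (Delpeuch and
Vicary~\cite{DV} give a quadratic algorithm.)

Presentations, sorts, substitutions and terms are finite lists of such cells. The condition that a
substitution or term respects the relations, like the condition $s\sim s'$, is a finite set of
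equations in $M(\Xi)$. We include equational derivations of them in the representation, and ignore
these derivations when testing equality. Corollary~\ref{cor:effective} now applies.
\end{proof}

\begin{lemma}\label{lem:fibre}
The part of $\E$ over $\Xi$ is extensional \MTT{} over $M(\Xi)$.
\end{lemma}
\begin{proof}
The syntax of extensional \MTT{} is strictly functorial in its mode theory. Its instances over the
$M(\Xi)$ form a model of $\E$, with all three axioms interpreted by $\s{refl}$. For $\s{same}$,
note that $s$ and $s'$ induce the same 2-functor $M(\Xi.S)\to M(\Xi)$, so that $t[s]=t[s']$.

Given another model of $\E$, there is a unique morphism into it over each $\Xi$. These morphisms
commute with static substitution by uniqueness. They preserve the axioms because all identity
proofs equal $\s{refl}$. Hence this model is initial.
\end{proof}

\begin{remark}
Let $\Xi$ declare a modality $\ell:m\to m$, and let the sort $S$ declare $\mu:m\to m$. In
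$\W^\forall$ we can define $f:\s{Nat}\to\md S$ by
\[
  f(0)=\s{box}\,1,\qquad
  f(n+1)=\bigl(\s{let}\ \s{box}\,\mu=f(n)\ \s{in}\ \s{box}(\ell\mu)\bigr).
\]
For a closed type $A$ of mode $m$, the type
$\El(\s{let}\ \s{box}\,\mu=f(n)\ \s{in}\ \s{code}\md{\mu,A})$ expresses $\md{\ell^n,A}$ with $n$ an
ordinary variable.
\end{remark}

\begin{remark}
Decidability of a fixed mode theory does not suffice for binding a 2-cell over it. Let $G$ be a
finitely presented group with undecidable word problem. Take words in its generators and their
inverses as modalities, with a unique 2-cell between any two words that are equal in $G$. Equality
of modalities and of 2-cells is decidable.

Now adjoin a cell $\xi:1\Rightarrow1$. For a word $w$, let $\xi_w$ be the whiskering $w\xi w^{-1}$
conjugated by the isomorphism $1\cong ww^{-1}$. If $w=1$ in $G$, then $\xi_w=\xi$ by interchange.
For the converse, replace each nonempty set of 2-cells by $\mathbb N[G]$. Vertical composition is
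addition, and the horizontal composite of $a:u\Rightarrow u'$ with $b$ is $a+u\cdot b$. Sending the
old cells to $0$ and $\xi$ to $[1]$ sends $\xi_w$ to $[w]$. So equality of 2-cells has become
undecidable. This is why $\W$ keeps all relations out of conversion.
\end{remark}

\section{The quotient model}\label{sec:quotient}

Restricting along $\pi:P\to M$ makes $\E$ a model of $\W$, so initiality gives a translation
$\pi:\W\to\E$. We show that it is a quotient map. Everything up to Theorem~\ref{thm:quotient}
applies equally to $\W^\forall\to\E^\forall$. We identify types with their codes, and variables
with their denotations.

\subsection{Propositional equality}

For terms $t:A$ and $t':A'$ of $\W$ in the same context and of the same level, define the type
\[
  (t\cong t')\;=\;\Id\bigl(\textstyle\sum_{X:\s U}\El X,\ (A,t),\ (A',t')\bigr).
\]
Write $t\approx t'$ if it is inhabited.

\begin{lemma}\label{lem:approx}
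The relation $\approx$ is an equivalence relation, stable under both kinds of substitution.
Moreover:
\begin{enumerate}
\item if $A=A'$, there are functions both ways between $t\cong t'$ and $\Id(A,t,t')$;
\item if $t\approx t'$, then $A\approx A'$ and $\pi t=\pi t'$;
\item if $A\approx A'$, every term of $A$ is $\approx$ to a term of $A'$;
\item if $\alpha,\alpha'$ are parallel and $\pi\alpha=\pi\alpha'$, then
  $t[\key_\alpha.\rho]\approx t[\key_{\alpha'}.\rho]$ and $x_i^\alpha\approx x_i^{\alpha'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first sentence follows from identity elimination. A proof of $t\cong t'$ gives a path between
the types, and a path from the transport of $t$ to $t'$. If $A=A'$, the first path equals
$\s{refl}$ by $\s{uip}$, which proves (1). Part (2) follows by projection and by reflection in
$\E$. Part (3) is transport.

For (4), let $S$ declare a cell $\xi$ parallel to $\alpha$. Then $\alpha\sim\alpha'$ as terms of
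$S$. Apply $\s{same}$ to $t[\key_\xi.\rho]$, or to $x_i^\xi$, paired with its type. This pair lies
in $\sum_{X:\s U}\El X$, which does not depend on $\xi$.
\end{proof}

We call the operation in (3) \emph{coercion}.

Let $z,z'$ be two lists of arguments for a former in context $\Gamma$, with the same sorts and
static terms. Suppose that each pair of corresponding modality arguments is joined by a trivial
cell $\theta:\mu\Rightarrow\mu'$. Horizontal composition gives such a cell for each pair
$\kappa,\kappa'$ of corresponding composites.

For a pair of bound arguments, the \emph{paired context} extends $\Gamma$ as follows. A sort binder
occurs once. Corresponding binders $(\kappa,A)$ and $(\kappa',A')$ contribute three entries,
\[
  x:(\kappa,A),\qquad x':(\kappa',A'),\qquad r:(\kappa',\,x^\theta\cong x').
\]
We call $z$ and $z'$ \emph{related} if $t[\key_\theta]\approx t'$ for each pair of locked
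arguments, and $t\approx t'$ in the paired context for each pair of bound arguments.

\begin{lemma}\label{lem:congruence}
If $z$ and $z'$ are related, then $F(z)\approx F(z')$.
\end{lemma}
\begin{proof}
Suppose first that $F$ is not $\s{same}$. We express the claim as a type $T$. It quantifies in
order over each pair of type or term arguments and a proof that they are related, and it concludes
with $F(z)\cong F(z')$. Locked arguments and their proofs are bound by modal products. Bound
arguments are represented by functions, and their proofs by functions on the paired context. No
type in $T$ depends on these proofs. An inhabitant of $T$ proves the lemma, by applying it to the
given arguments or their abstractions and using the $\beta$-law.

Assume that $\mu'=\mu$ and $\theta=1_\mu$ for all modality arguments. We inhabit $T$ by identifying
the pairs of arguments from left to right. Once the earlier pairs have been identified, the next two
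arguments have the same type.
\begin{itemize}
\item If they are locked by $\kappa$, Lemma~\ref{lem:approx}(1) gives an identity proof between
  them under $\kappa$.
\item If they are functions, instantiate the hypothesis with $x'=x$ and $r=\s{refl}$. Then
  Lemma~\ref{lem:approx}(1) and $\s{funext}$ give an identity proof between them.
\end{itemize}
Eliminate this proof by $\s J$, with frame $\kappa$ or $1$ respectively, and with the rest of $T$
as motive. When all pairs have been identified, conclude by $\s{refl}$.

For general $\mu'$ and $\theta$, observe that forming $T$ does not use the triviality of $\theta$.
Let $S$ declare, for each modality argument $\mu$, a fresh parallel modality and a fresh 2-cell
from $\mu$ to it. Then $T$ is the instance at $s=(\mu',\theta)$ of a type $T_0$ over $\Xi.S$. We
have just inhabited the instance at $s_0=(\mu,1_\mu)$. Since the cells $\theta$ are trivial,
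$s_0\sim s$. Applying $\s{same}$ to the code of $T_0$ gives $T_0[s_0]\approx T_0[s]$, and coercion
inhabits $T$.

Finally let $F=\s{same}$, with related arguments $(A,t)$ and $(A',t')$. Static substitution gives
$t[s]\approx t'[s]$ and $t[s']\approx t'[s']$. By the case $F=\Id$, the two results have
$\approx$-related identity types. They are therefore related by coercion and $\s{uip}$.
\end{proof}

\subsection{Substitutions and contexts}

For parallel substitutions $\gamma,\delta:\Gamma\to\Delta$, put $\gamma\approx\delta$ if
$\pi\gamma=\pi\delta$ and
\[
  v[\gamma[\sigma].\rho]\approx v[\delta[\sigma].\rho]
  \quad\text{for all $\sigma$, $\rho$ and all variables $v$ of $\Delta[\sigma].\rho$.}
\]
This equivalence relation is preserved by locks, static substitution and precomposition. By
\eqref{eq:var}, if $\gamma\approx\delta$ and $a\approx a'$, then $(\gamma,a)\approx(\delta,a')$. By
Lemma~\ref{lem:approx}(4), parallel 2-cells with the same image have $\approx$-related keys.

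\begin{lemma}\label{lem:substitution}
If $\gamma\approx\delta$, then $t[\gamma]\approx t[\delta]$ for every type or term $t$.
Consequently $\approx$ is also preserved by postcomposition.
\end{lemma}
\begin{proof}
By Theorem~\ref{thm:normalization}, $t$ is denoted by an expression. We use induction on it, for
all $\gamma$ and $\delta$ at once. The case of a variable holds by definition, and an annotation
does not change the denotation.

For $F(z)$, it suffices by Lemma~\ref{lem:congruence} to show that $z[\gamma]$ and $z[\delta]$ are
related, with identity cells $\theta$. For a locked argument, apply the induction hypothesis to
$\gamma.\kappa\approx\delta.\kappa$. For a bound argument, work in the paired context. There
$x\approx x'$ for each pair of variables, so
$(\gamma\circ\wk,\vec x)\approx(\delta\circ\wk,\vec x')$, and the induction hypothesis applies to
these substitutions. Under a sort binder, use stability under static weakening.

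For the last claim, let $\zeta$ be a substitution out of $\Delta$. Apply the first claim to the
term $v[\zeta[\sigma].\rho]$ and the substitutions
$\gamma[\sigma].\rho\approx\delta[\sigma].\rho$.
\end{proof}

Call $\chi:\Gamma'\to\Gamma$ a \emph{comparison} if $\pi\chi=\id$ and, for all $\sigma$ and $\rho$,
it sends each variable $x_i^\alpha$ of $\Gamma[\sigma].\rho$ to a term that is $\approx$ to some
$x_i^{\alpha'}$ with $\pi\alpha'=\pi\alpha$. Call it an \emph{equivalence} if there is also a
comparison $\Gamma\to\Gamma'$.

\begin{lemma}\label{lem:equivalence}\leavevmode
\begin{enumerate}
\item Equivalences include the identities and the keys of trivial cells. They are closed under
  composition, locks and static substitution.
\item Parallel equivalences are $\approx$-related, and equivalences are invertible up to $\approx$.
\item Let $\chi:\Gamma'\to\Gamma$ be an equivalence, let $\theta:\mu'\Rightarrow\mu$ be trivial,
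  and suppose $A[\chi.\mu]\approx A'[\key_\theta]$. Then $\chi$ lifts to an equivalence
  $\Gamma'.(\mu',A')\to\Gamma.(\mu,A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from \eqref{eq:var} and the stability of $\approx$ under substitution. A trivial
cell has a trivial cell in the opposite direction by Lemma~\ref{lem:full}.

Two parallel comparisons send a variable, up to $\approx$, to variables $x_i^{\alpha'}$ and
$x_i^{\alpha''}$ whose cells are parallel and have the same image. These are related by
Lemma~\ref{lem:approx}(4). Applying this to a composite of opposite comparisons and the identity
completes (2).

For (3), coerce the new variable $x'^{\,\theta}$ to a term $a$ of type $A[(\chi\circ\wk).\mu]$. The
substitution $(\chi\circ\wk,a)$ has image $\id$ and acts as $\chi$ on the old variables. It sends
$x^\alpha$ to $a[\key_\alpha]\approx x'^{\,\alpha\circ\theta}$, so it is a comparison. The
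hypothesis says that $A$ and $A'$ correspond under an equivalence between $\Gamma.\mu$ and
$\Gamma'.\mu'$. By (2) and Lemma~\ref{lem:substitution} this condition is symmetric, so the same
construction gives an opposite comparison.
\end{proof}

\subsection{The conservativity theorem}

Form $\QQ$ from $\W$ in two steps. First divide substitutions, types and terms by $\approx$. Then
identify equivalent contexts, and identify the data over them along equivalences.

By Lemma~\ref{lem:equivalence}(2), the equivalences form a groupoid with at most one arrow between
two objects after the first step. The second step therefore identifies nothing further within a
single context. For \emph{any} representative $\Gamma$ of a context of $\QQ$, its types and terms
are exactly the $\approx$-classes of types and terms in $\Gamma$. The same holds for substitutions
between any two representatives.

Together with coercion and Lemma~\ref{lem:full}, this gives the \emph{lifting property}: each
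context, substitution, type, term, modality or 2-cell has a representative with any prescribed
representative of its boundary.

\begin{lemma}\label{lem:Q}
The quotient $\QQ$ is a model of $\E$, and the quotient map $q:\W\to\QQ$ is a morphism.
\end{lemma}
\begin{proof}
We define each operation by choosing representatives of its arguments from left to right, using the
lifting property. We must show that the result does not depend on the choices.

\emph{The site.} Composition and both kinds of substitution descend by
Lemmas~\ref{lem:substitution} and~\ref{lem:equivalence}. Two representatives of a modality are
joined by a trivial cell. Its keys are natural equivalences between the two locks, so locks
descend. Let $\alpha:\mu\Rightarrow\nu$ and $\alpha':\mu'\Rightarrow\nu'$ have the same image, and
choose trivial cells $\theta:\mu\Rightarrow\mu'$ and $\theta':\nu\Rightarrow\nu'$. Then
$\theta'\circ\alpha$ and $\alpha'\circ\theta$ are parallel and have the same image. Hence
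$\key_\alpha\circ\key_{\theta'}\approx\key_\theta\circ\key_{\alpha'}$, and keys descend.

\emph{Context extension.} It descends by Lemma~\ref{lem:equivalence}(3). The equivalence
constructed there commutes with $\wk$, and with $\s v$ up to $\approx$ and the key of $\theta$.
Since pairing of substitutions preserves $\approx$, the operations $\wk$, $\s v$ and $(-,-)$
descend as well.

\emph{Formers.} Formers commute with substitution, and the lift of an equivalence under a lock or a
binder is an equivalence. So it suffices to compare two lists $z,z'$ in the same context $\Gamma$
that represent the same list of $\QQ$. We treat type formers first, since they occur in the binders
of the other formers. Choose trivial cells $\theta$ between corresponding modalities. We show that
$z$ and $z'$ are related, so that Lemma~\ref{lem:congruence} applies.

Locked arguments satisfy $t[\key_\theta]\approx t'$, because $\key_\theta$ is an equivalence. Bound
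arguments satisfy $t[\chi]\approx t'$ for an equivalence $\chi:\Gamma.\vec b'\to\Gamma.\vec b$. Let
$p$ and $p'$ be the projections from the paired context to $\Gamma.\vec b$ and $\Gamma.\vec b'$. We
claim that $\chi\circ p'\approx p$.
\begin{itemize}
\item Their images in $\E$ agree, by reflecting the entries $r$.
\item They agree on the variables of $\Gamma$ by Lemma~\ref{lem:approx}(4).
\item For a bound variable $x$, the entry $r$ and Lemma~\ref{lem:approx}(4) give
  \[
    x^\alpha[\chi\circ p']\approx x'^{\,\alpha'}\approx x^{\alpha'\circ\theta}\approx x^\alpha.
  \]
\end{itemize}
The last two computations hold under every $\sigma$ and $\rho$. By Lemma~\ref{lem:substitution},
$t[p]\approx t[\chi\circ p']\approx t'[p']$, as required.

\emph{Equations.} By the lifting property, each instance in $\QQ$ of an equation in the definition
of a model is the image of an instance in $\W$. So it holds. If $q\,\Id(A,a,a')$ is inhabited, then
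so is $\Id(A,a,a')$, and hence $qa=qa'$. Parallel identity proofs have the same image by $\s{uip}$.
Thus $\QQ$ satisfies equality reflection.
\end{proof}

\begin{theorem}\label{thm:quotient}
The translation $\pi$ induces an isomorphism $\QQ\cong\E$. Consequently, over every presentation
$\Xi$:
\begin{enumerate}
\item every context of $\E$ is $\pi\Gamma$ for some $\Gamma$;
\item every type in $\pi\Gamma$ is $\pi A$ for some type $A$ in $\Gamma$;
\item every term of $\pi A$ is $\pi t$ for some term $t$ of $A$;
\item for $t,t':A$, we have $\pi t=\pi t'$ if and only if $\Id(A,t,t')$ is inhabited.
\end{enumerate}
\end{theorem}
\begin{proof}
The translation identifies $\approx$-related data and sends equivalences to identities. So
$\pi=\bar\pi\circ q$ for a morphism $\bar\pi:\QQ\to\E$. By Lemma~\ref{lem:Q} and the initiality of
$\E$, there is a morphism $j:\E\to\QQ$, and $\bar\pi\circ j=\id$. By the initiality of $\W$, we have
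$j\circ\pi=q$. Thus $j\circ\bar\pi\circ q=q$, and $j\circ\bar\pi=\id$ because $q$ is surjective.

Statements (1)--(3) are now the lifting property, and (4) is Lemma~\ref{lem:approx}(1).
\end{proof}

Theorem~\ref{thm:decidable}, Lemma~\ref{lem:fibre} and Theorem~\ref{thm:quotient} together prove
the Main Theorem. The preimages in (1)--(3) can be computed from derivations in extensional \MTT,
by enumeration.

Applications of \MTT{} usually add principles specific to the intended model. These can be
accommodated too.

\begin{corollary}\label{cor:postulates}
Extend extensional \MTT{} over $M(\Xi)$ by finitely many constants of closed types and judgmental
equations between closed terms. Then the Main Theorem holds for this extension and $\W$ over $\Xi$
with finitely many postulated constants.
\end{corollary}
\begin{proof}
By reflection, an equation is equivalent to a constant of an identity type. Replace $\BB$ by the
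slice $\BB/\Xi$, and regard a constant as an axiom without arguments, available in every context of
its mode. Add the constants one at a time, lifting the type of each to $\W$ by
Theorem~\ref{thm:quotient} for the preceding ones.

The proofs need only the following additions. A constant $c:A$ is neutral. In
Lemma~\ref{lem:cosmos}, put $c^*=\up_{\sem A}c$, where $\sem A$ is given by the model of
Lemma~\ref{lem:model} for the preceding constants. Lemma~\ref{lem:congruence} is immediate for a
former without arguments.
\end{proof}

For example, the corollary covers guarded recursion with a L\"ob operator that unfolds judgmentally
on the types of a given universe. Gratzer and Birkedal~\cite{GB} show that such unfolding is an
obstacle to decidable conversion, even for a decidable mode theory.

\begin{thebibliography}{99}

\bibitem{Polygraphs} D.~Ara, A.~Burroni, Y.~Guiraud, P.~Malbos, F.~M\'etayer and S.~Mimram.
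\emph{Polygraphs: From Rewriting to Higher Categories}. arXiv:2312.00429.

\bibitem{Bocquet} R.~Bocquet. Coherence of strict equalities in dependent type theories.
arXiv:2010.14166.

\bibitem{BKS} R.~Bocquet, A.~Kaposi and C.~Sattler. Relative induction principles for type
theories. arXiv:2102.11649.

\bibitem{Coquand} T.~Coquand. Canonicity and normalization for dependent type theory.
\emph{Theoretical Computer Science} 777, 2019.

\bibitem{DV} A.~Delpeuch and J.~Vicary. Normalization for planar string diagrams and a quadratic
equivalence algorithm. arXiv:1804.07832.

\bibitem{G21} D.~Gratzer. Normalization for multimodal type theory. arXiv:2106.01414, 2021.

\bibitem{G26} D.~Gratzer. Normalization for multimodal type theory.
\emph{Logical Methods in Computer Science} 22(1), 2026. arXiv:2301.11842.

\bibitem{GB} D.~Gratzer and L.~Birkedal. A stratified approach to L\"ob induction. FSCD 2022.

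\bibitem{GKNB} D.~Gratzer, G.~A.~Kavvos, A.~Nuyts and L.~Birkedal. Multimodal dependent type
theory. \emph{Logical Methods in Computer Science} 17(3), 2021.

\bibitem{H95} M.~Hofmann. Conservativity of equality reflection over intensional type theory.
TYPES 1995.

\bibitem{H99} M.~Hofmann. Semantical analysis of higher-order abstract syntax. LICS 1999.

\bibitem{KL} K.~Kapulkin and Y.~Li. Extensional concepts in intensional type theory, revisited.
arXiv:2310.05706.

\bibitem{ND} A.~Nuyts and D.~Devriese. Menkar: towards a multimode presheaf proof assistant.
TYPES 2019.

\bibitem{OP} I.~Orton and A.~M.~Pitts. Axioms for modelling cubical type theory in a topos.
\emph{Logical Methods in Computer Science} 14(4), 2018.

\bibitem{Oury} N.~Oury. Extensionality in the calculus of constructions. TPHOLs 2005.

\bibitem{SGB} P.~Stassen, D.~Gratzer and L.~Birkedal. \textsf{mitten}: a flexible multimodal proof
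assistant. TYPES 2022.

\bibitem{Sterling} J.~Sterling. \emph{First Steps in Synthetic Tait Computability}. PhD thesis,
Carnegie Mellon University, 2021.

\bibitem{WST} T.~Winterhalter, M.~Sozeau and N.~Tabareau. Eliminating reflection from type theory.
CPP 2019.

\end{thebibliography}

\end{document}
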